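\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\S{\mathbb{S}}\def\H{\mathbb{H}}\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}\def\cU{\mathcal{U}}\def\cB{\mathcal{B}}\def\cJ{\mathcal{J}}
\def\ep{\varepsilon}

\title{Analytic saddle spheres and polar surfaces in three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42}
\keywords{Saddle surfaces, transitive families, Zoll families, topological index, parallel surfaces, homogeneous three-manifolds}

\begin{document}

\begin{abstract}
G\'alvez, Mira and Tassi proved that a real analytic saddle sphere in $\S^3$ is an equator. We show that the same holds in every analytic three-manifold, with the equators replaced by any analytic transitive family of surfaces. This removes the differential equation from the Hopf-type theorems for homogeneous three-manifolds and for analytic Zoll families. The proof studies the map that sends each point of a surface to the tangent member of the family. For families of constant mean curvature spheres, we prove that this map is a duality between elliptic variational problems. The spaces $\E^3(\kappa,\tau)$ turn out to be self-dual, so Bonnet's theorem on parallel surfaces of constant mean curvature holds in them.
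\end{abstract}

\maketitle

\section{Introduction}

Almgren \cite{Alm} proved that the equators are the only minimal spheres immersed in $\S^3$. G\'alvez, Mira and Tassi \cite{GMT} discovered that, for real analytic spheres, the inequality $\kappa_1\kappa_2\leq 0$ is already enough. Their argument relies on the projective flatness of $\S^3$, through the fact that curves of umbilics are geodesics. Our first aim is to show that the phenomenon depends neither on the ambient space nor on the equators.

Let $M$ be a connected, oriented Riemannian three-manifold, with unit tangent bundle $\pi:\cU\to M$. An immersed surface with unit normal $N$ has a \emph{lift} $(x,N)$ to $\cU$. As in \cite{GM}, a family $\cS$ of oriented immersed surfaces is called \emph{transitive} if their lifts are the leaves of a smooth foliation of $\cU$. We call $\cS$ \emph{analytic} if the metric and this foliation are real analytic.

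At each point $p$ of an oriented immersed surface $\Sigma$, there is exactly one member $S_p\in\cS$ tangent to $\Sigma$ with the same normal. The difference of second fundamental forms
\begin{equation}\label{sigma}
\sigma_p:=II_{\Sigma}(p)-II_{S_p}(p)
\end{equation}
is a symmetric tensor on $\Sigma$. We say that $\Sigma$ is \emph{$\cS$-saddle} if $\det\sigma\leq 0$ everywhere. For the equators of $\S^3$, this is the condition $\kappa_1\kappa_2\le 0$.

\begin{theorem}\label{th:main}
Let $\cS$ be an analytic transitive family in $M$. Then every immersed, real analytic $\cS$-saddle sphere is a member of $\cS$.
\end{theorem}

The members of $\cS$ need not be compact, and they need not solve any prescribed equation. The analyticity of the sphere cannot be dropped for any transitive family of spheres; see Proposition \ref{pr:smooth}.

The proof is based on the map $\Sigma^*:p\mapsto S_p$, which we call the \emph{polar} of $\Sigma$. For the equators it is the Gauss map, and Lawson \cite{La} showed that the polar of a minimal surface of $\S^3$ is minimal. Our second result extends this duality to an arbitrary ambient space. We fix the sign of the mean curvature by $2H={\rm div}_\Sigma N$, and call a surface of constant mean curvature $H$ an \emph{$H$-surface}. The value $H=0$ is allowed.

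\begin{theorem}\label{th:dual}
Let $\cS$ be a transitive family of $H$-spheres in $M$, and let $M^*$ be the three-manifold of its members. There is a functional $\mathcal{E}^*$ on cooriented surfaces of $M^*$, the sum of an elliptic anisotropic area and a volume term, with the following properties.
\begin{enumerate}
\item A surface $\Sigma$ whose polar is an immersion is an $H$-surface if and only if $\Sigma^*$ is stationary for $\mathcal{E}^*$.
\item The polar of a connected $H$-surface is either constant, or an immersion outside a discrete set.
\item The members of $\cS$ through a point of $M$ form an immersed stationary sphere in $M^*$, and these spheres are a transitive family.
\end{enumerate}
\end{theorem}

We compute the dual problem for the homogeneous spaces $\E^3(\kappa,\tau)$. These include $\H^2\times\R$, $\S^2\times\R$, ${\rm Nil}_3$, $\widetilde{\rm SL}_2(\R)$ and the Berger spheres. Let $\xi$ be the vertical unit Killing field, $T_s$ its flow, and $\nu=\langle N,\xi\rangle$ the angle function. For $H\geq0$ with $4H^2+\kappa>0$ and $H^2+\tau^2>0$, put
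\begin{equation}\label{krl}
k(\nu)=\frac{\kappa}{4}(1-\nu^2)+\tau^2\nu^2,\qquad
r(\nu)=\int_H^\infty\frac{dh}{h^2+k(\nu)},\qquad
\ell(\nu)=\int_0^\nu\frac{r'(t)}{t}\,dt .
\end{equation}
These functions are analytic on $[-1,1]$, with $k,r$ even and $\ell$ odd.

\begin{theorem}\label{th:bonnet}
With $H$ as above, let $x:\Sigma\to\E^3(\kappa,\tau)$ be a connected $H$-surface. Then
\begin{equation}\label{par}
x^*:=T_{\ell(\nu)}\big(\exp_x(-r(\nu)N)\big)
\end{equation}
is the center of the rotational $H$-sphere tangent to $\Sigma$. Either $\Sigma$ is a piece of such a sphere, or $x^*$ is, outside a discrete set, a conformal immersion of constant mean curvature $H$. In the latter case its angle function is $-\nu$, and $x^{**}=x$.
\end{theorem}

Let us outline the proof of Theorem \ref{th:main}. Locally, two coordinates of the polar give a planar analytic map whose differential is $\sigma$, up to an invertible factor. The saddle condition says that its Jacobian is non-positive. We remove the curves of zeros of $\sigma$ algebraically, by dividing by the greatest common divisor of its entries, so we never need to know their shape. The eigenlines of the quotient have isolated singularities. We prove that their indices are non-positive, which is impossible on a sphere.

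Section \ref{sec:disc} contains consequences and related work, and Section \ref{sec:ex} contains the examples. The local index estimate is proved in Section \ref{sec:index}, and Theorem \ref{th:main} in Section \ref{sec:proof}. Theorems \ref{th:dual} and \ref{th:bonnet} are proved in Sections \ref{sec:dual} and \ref{sec:bonnet}.

\section{Discussion of the results}\label{sec:disc}

G\'alvez and Mira \cite{GM} proved that if an elliptic equation has a transitive family of solutions, then the family contains every immersed sphere that solves the equation. Two tangent solutions of an elliptic equation never have second fundamental forms that differ by a definite form. Theorem \ref{th:main} shows that this is the only property of the equation needed in the analytic category. The equation may degenerate arbitrarily, or be discontinuous. Here are some particular cases.

\begin{enumerate}
\item For the equators of $\S^3$ we recover \cite{GMT}, with a shorter proof.

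\item For the translates of an analytic ovaloid in $\R^3$, we obtain Alexandrov's theorem \cite{Al} for all analytic immersed spheres, convex or not. Without analyticity, uniqueness results of this kind need further hypotheses; see \cite{GM,GMT2}.

\item Let $S$ be a constant mean curvature sphere in a simply connected metric Lie group of dimension three. By Meeks, Mira, P\'erez and Ros \cite{MMPR1,MMPR2}, its left invariant Gauss map is a diffeomorphism. Hence its left translates form an analytic transitive family. \emph{So every analytic sphere that is saddle with respect to the translates of $S$ is one of them.} The same holds for the rotational $H$-spheres of $\S^2\times\R$ with $H>0$, by Section \ref{sec:bonnet}. This frees the uniqueness theorems of \cite{AR1,AR2,MMPR1,MMPR2} from the mean curvature equation.

\item A Zoll family of minimal spheres in the sense of Ambrozio, Marques and Neves \cite{AMN}, taken with both orientations, is transitive. The theorem in \cite{GMT} applies when the family consists of the standard equators. Theorem \ref{th:main} applies to every analytic Zoll family.
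\end{enumerate}

We follow \cite{GMT} in extending the principal cross field over the umbilic curves, and in comparing its index with that of a gradient. The use of the sign of the Jacobian to exclude extrema goes back to Hartman and Nirenberg \cite{HN}. For related questions on disks with free boundary, see Cerezo \cite{Ce}.

Theorem \ref{th:dual} applies to the families in (3) and to all smooth Zoll families. See \cite{JM} for more on transitive families of constant mean curvature. The proof uses the Poincar\'e--Cartan form, whose contact invariance is explained in Bryant, Griffiths and Grossman \cite{BGG}. What we add is that the dual problem is globally defined, of first order and convex.

When $\kappa=4\tau^2$ the ambient space has constant curvature, $r$ is constant and $\ell=0$. Theorem \ref{th:bonnet} then reduces to Bonnet's theorem in $\R^3$ and $\S^3$, and to Lawson's when $H=0$. In general, $r(\nu)$ is the radius of the $H$-sphere in the space form of curvature $k(\nu)$. Unlike Daniel's sister correspondence \cite{Da}, the map \eqref{par} is in general not an isometry, and it has no periods. In particular, it takes compact surfaces to compact branched surfaces. For the critical value $4H^2+\kappa=0$, where there are no spheres, dual surfaces were studied in \cite{FM1,Ko}. A center map for Pansu spheres is used in \cite{CKL}. We know of no earlier version of Theorem \ref{th:bonnet} for $\kappa\ne4\tau^2$.

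Our rigidity result concerns genus zero only. We do not settle whether compact embedded $H$-surfaces in ${\rm Nil}_3$ and $\widetilde{\rm SL}_2(\R)$ must be spheres, as conjectured in \cite{FM2}.

\section{Smooth saddle spheres}\label{sec:ex}

The smooth example in \cite{GMT} joins two equators by a neck. We check that the construction can be carried out in any family of spheres.

\begin{proposition}\label{pr:smooth}
For every transitive family $\cS$ of spheres, there is a $C^\infty$ immersed $\cS$-saddle sphere that is not a member of $\cS$.
\end{proposition}

\begin{proof}
Changing the ambient metric multiplies $\sigma$ by a positive function, so we may compute with the Euclidean metric of any chart. Take coordinates $(x_1,x_2,z)$ in $M$. Let $S_\pm$ be the member of $\cS$ that is horizontal at $(0,0,\pm\ep)$, with normal $\mp\partial_z$.

Dilate the coordinates by $1/\ep$. As $\ep\to0$, the corresponding pieces of $S_\pm$ converge smoothly to the planes $z=\pm1$. After a further change of coordinates that tends smoothly to the identity, they coincide with these planes over $\{|x|\le2\}$.

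Let $\Gamma_\ep(q,N)$ be the second fundamental form at $q$ of the member of $\cS$ with normal $N$ at $q$. Over $\{|x|\le2,\,|z|\le2\}$ we have $\Gamma_\ep\to0$ in $C^1$. Moreover, $\Gamma_\ep$ vanishes on the lifts of the two planes. Therefore
\begin{equation}\label{small}
|\Gamma_\ep|\le o(1)\,d,
\end{equation}
where $d$ is the distance to these lifts.

In the $(\varrho,z)$ half-plane, $\varrho=|x|>0$, choose a convex arc from $(1,1)$ to $(1,-1)$ that bends towards the axis. We require that its curvature be non-zero in its interior, and that it be given by $z=\pm(1-e^{-1/(1-\varrho)})$ near its ends. Let $\mathcal A$ be the annulus obtained by rotating this arc.

In the interior of $\mathcal A$ the principal curvatures have opposite signs. Both are at least $c\,d$ in absolute value, for some $c>0$. Near the boundary this follows from the formula for the arc, and elsewhere from compactness. By \eqref{small}, $\det\sigma<0$ in the interior of $\mathcal A$ when $\ep$ is small. Now remove the unit disks from $S_+$ and $S_-$, and attach $\mathcal A$.
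\end{proof}

\begin{remark}
The analogue of Theorem \ref{th:main} for balanced signature fails in $\S^5$. Identify $\R^5$ with the traceless symmetric $3\times3$ matrices, and let $u(X)=3\sqrt6\,\det X/|X|^2$. The numerator is Cartan's cubic, which is used for singular solutions in \cite{NTV}.

If $|X|=1$, the eigenvalues of $X$ are $\sqrt{2/3}\cos\phi_j$ with $\phi_j=t+2\pi j/3$, and $u=\cos3t$. The eigenvalues of $D^2u$ on $X^\perp$ are
$$u+u_t\cot\phi_j=-8\cos^3\phi_j\quad(j=0,1,2),\qquad u+u_{tt}=-32\prod_j\cos\phi_j .$$
Since $\sum_j\cos\phi_j=0$, two are positive and two are negative whenever $\cos 3t\neq0$. So the graph of $u$ meets $\S^5$ in an analytic, non-equatorial $4$-sphere with $\kappa_1\ge\kappa_2\ge0\ge\kappa_3\ge\kappa_4$. For rigidity in higher dimensions under a different saddle condition, see \cite{GLZ}.
\end{remark}

\section{Analytic planar maps and topological index}\label{sec:index}

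In this section all functions are real analytic near $0\in\R^2$. We denote by $D$ a closed disk centered at $0$, as small as needed, and put $D^*=D\setminus\{0\}$. We use three standard facts; see \cite{Lo,Mi}.

\begin{enumerate}
\item[(A)] Analytic germs form a unique factorization domain. Finitely many germs with no common factor have no common zero in $D^*$.
\item[(B)] If $\phi\not\equiv0$, then $\phi^{-1}(0)\cap D^*$ is a finite union of disjoint \emph{half-branches}. Each is parametrized analytically up to the origin, and crosses every small circle centered at $0$ once and transversally.
\item[(C)] If $\phi(0)=0$ and $x\in D^*$ satisfies $\phi(x)\neq0$, then $\phi\nabla\phi(x)$ is not of the form $\lambda x$ with $\lambda\le0$.
\end{enumerate}

For (C), note that the points where it fails form a semianalytic set. If they accumulated at $0$, the curve selection lemma would give an analytic arc from $0$ along which $\phi^2$ is positive and non-increasing. This is absurd.

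The following lemma allows $\nabla\phi$ to vanish along curves, which may be singular.

\begin{lemma}\label{lem:grad}
Let $\phi\not\equiv0$ satisfy $\phi(0)=0$ and $\nabla\phi=gV$, where $g$ is analytic and $V$ is an analytic vector field with no zeros in $D^*$. If $\phi^{-1}(0)$ has $n\ge1$ half-branches, then the index of $V$ at $0$ is $1-n/2$. In particular, it is non-positive.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_n,p_{n+1}=p_1$ be the zeros of $\phi$ on a small circle, in positive order. The function $\phi$ is constant along the integral curves of the rotated field $V^\perp$. So the integral curve through $p_j$ lies in a half-branch, and is transverse to the circle. Thus $V(p_j)$ is not radial. Let $\psi_j\in(0,\pi)$ be the angle from the outer radial direction to the line $\R V(p_j)$.

By (C), $g\phi$ has a constant sign $\epsilon$ on the open arc from $p_j$ to $p_{j+1}$. There, $\epsilon V$ is a positive multiple of $\nabla|\phi|$, and it never points radially inwards. Hence the angle from the outer radial direction to $\epsilon V$ has a continuous determination in $(-\pi,\pi)$ on the closed arc.

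Along the circle, $|\phi|$ increases just after $p_j$ and decreases just before $p_{j+1}$. So this angle starts at $\psi_j$ and ends at $\psi_{j+1}-\pi$. Adding over the arcs, $V$ turns by $-n\pi$ relative to the radial direction. Its index is therefore $1-n/2$. This is an integer smaller than $1$.
\end{proof}

For a real symmetric matrix $s$, write $Q(s)=s_{11}-s_{22}-2is_{12}$. Identifying $\R^2$ with $\mathbb C$, we have
\begin{equation}\label{alg}
|Q(s)|^2=({\rm tr}\,s)^2-4\det s,\qquad 2\,s\,b=({\rm tr}\,s)\,b+\overline{Q(s)}\,\bar b\quad(b\in\R^2).
\end{equation}

\begin{theorem}\label{th:local}
Let $f:(\R^2,0)\to(\R^2,0)$ be analytic, with $Df=Bs$. Here $B$ and $s$ are analytic matrices, $B(0)=I$, and $s$ is symmetric with $s\not\equiv0$ and $\det s\le0$. Write $s=g\hat s$, where $g$ is a greatest common divisor of the entries of $s$. Then $Q(\hat s)$ has no zeros in $D^*$, and its winding number around the origin is non-negative.
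\end{theorem}

\begin{proof}
By (A), $\hat s\ne0$ in $D^*$. Since $\{g\neq0\}$ is dense, $\det\hat s\le0$. So \eqref{alg} gives
\begin{equation}\label{dom}
Q(\hat s)\neq0,\qquad |{\rm tr}\,\hat s|\le|Q(\hat s)|\qquad\text{in }D^*.
\end{equation}
Let $w$ be the winding number of $Q(\hat s)$. We distinguish two cases.

\smallskip
\emph{Case 1: $\det s\not\equiv0$.} The matrix $(B\hat s)^T$ is invertible in $D^*$, except on finitely many half-branches, where it has rank one. Along each of them its kernel has a limit at the origin, by analyticity. Choose a unit vector $e$ that lies in none of these limit lines. After shrinking $D$, the field
$$V:=(B\hat s)^Te=\hat s\,b,\qquad b:=B^Te,$$
has no zeros in $D^*$. The function $\phi=\langle f,e\rangle$ satisfies $\nabla\phi=gV$.

We claim that $\phi^{-1}(0)$ has a half-branch. Otherwise, changing the sign of $e$ if necessary, $\phi>0$ in $D^*$. Let $\mu=\min_{\partial D}\phi>0$. Take a smooth non-decreasing function $\chi$ with $\chi'(0)>0$ and $\chi=0$ on $[\mu,\infty)$. With $\psi=\langle f,e^\perp\rangle$, Stokes' theorem gives
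$$\int_D\chi'(\phi)\det Df=\int_{\partial D}\chi(\phi)\,d\psi=0 .$$
As $\det Df\le0$, it follows that $\det Df$ vanishes near the origin. This contradiction proves the claim.

By Lemma \ref{lem:grad}, $V$ has non-positive index. By \eqref{alg} and \eqref{dom}, the fields
$$t\,({\rm tr}\,\hat s)\,b+\overline{Q(\hat s)}\,\bar b,\qquad 0\le t\le1,$$
have no zeros in $D^*$ for $t<1$, and they equal $2V$ for $t=1$. Since $b$ has no zeros in $D$, the index of $V$ is $-w$. Hence $w\ge0$.

\smallskip
\emph{Case 2: $\det s\equiv0$.} Now $B\hat s$ has rank one in $D^*$, and its image defines an analytic map $L:D^*\to\R{\rm P}^1$. Where the slope $t$ of $L$ is finite we have $df_2=t\,df_1$. Differentiating, $dt\wedge df_1=0$, and hence also $dt\wedge df_2=0$. The same holds with the coordinates exchanged. So $f$ is constant along the regular level curves of $L$.

Suppose that $L$ has non-zero degree on small circles. Then every level set of $L$ accumulates at $0$. Each level set is the zero set in $D^*$ of a non-zero analytic function $|(B\hat s)^Te|^2$, so it contains a half-branch. For a regular value, $f$ equals $f(0)=0$ on that half-branch. By Sard's theorem, $f^{-1}(0)$ then contains infinitely many disjoint half-branches. This contradicts (B), since $f\not\equiv0$.

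Thus $L$ has degree zero. As $B$ is invertible in $D$, the image line of $\hat s$ also has degree zero. Locally $\hat s=\pm bb^T$, with a fixed sign and with $b$ spanning this line, and then $Q(\hat s)=\pm\bar b^{\,2}$. Hence $w=0$.
\end{proof}

\section{The polar map and uniqueness of spheres}\label{sec:proof}

Let $\cS$ be a transitive family, $\Sigma$ an oriented immersed surface, and $p\in\Sigma$. Take coordinates $(x_1,x_2,z)$ centered at $p$ such that $\Sigma$ is locally $\{z=0\}$, and $x_1+ix_2$ is a positive conformal parameter on it.

Near the lift of $p$, the leaves of the foliation are the lifts of graphs $z=v(x,a)$, with $a=(a_0,a_1,a_2)$ close to $0$. We normalize the parameters by
$$v(0,a)=a_0,\qquad D_xv(0,a)=(a_1,a_2).$$
The polar of $\Sigma$ is then the map $a(x)$ defined implicitly by
\begin{equation}\label{impl}
v(x,a(x))=0,\qquad D_xv(x,a(x))=0 .
\end{equation}
If $\cS$ and $\Sigma$ are analytic, all these objects can be taken analytic.

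\begin{lemma}\label{lem:polar}
Put $s(x)=-D_x^2v(x,a(x))$ and $f=(a_1(x),a_2(x))$. Then $\sigma$ is a nowhere zero multiple of $s$, the matrices $Da$ and $s$ have the same kernel, and $Df=Bs$ with $B(0)=I$.
\end{lemma}

\begin{proof}
The second fundamental forms of two tangent graphs differ by a non-zero multiple of the difference of their Hessians. This gives the first statement.

Let $A(x)$ be the $3\times3$ matrix $D_a(v,D_xv)$ at $(x,a(x))$, so that $A(0)=I$. Differentiating \eqref{impl}, we get
$$A\,Da=\begin{pmatrix}0\\ s\end{pmatrix}.$$
The other two statements follow, with $B$ the lower right $2\times2$ block of $A^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Sigma$ be a compact, connected, analytic $\cS$-saddle surface of genus $\gamma$, and suppose that $\sigma\not\equiv0$. Let $K$ be the canonical bundle of $\Sigma$, and $\mathcal Q$ the $(2,0)$-part of $\sigma$. By \eqref{alg}, $\mathcal Q$ and $\sigma$ have the same zeros. So $\mathcal Q^{2}/|\mathcal Q|^2$ is a unit section of $K^4$ over the dense open set $\{\sigma\neq0\}$. It describes the cross field of eigenlines of $\sigma$.

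This section does not change when $\sigma$ is multiplied by a real function. By Lemma \ref{lem:polar} and Theorem \ref{th:local}, near any point $p$ it is a positive multiple of $Q(\hat s)^2(dx_1+i\,dx_2)^4$. It therefore extends continuously to a punctured neighborhood of $p$, with winding number $2w_p\ge0$.

The local extensions agree by density. By compactness, we obtain a unit section of $K^4$ outside a finite set. The Poincar\'e--Hopf theorem gives
$$8\gamma-8=\sum_p2w_p\ge0 .$$

Hence $\sigma\equiv0$ if $\gamma=0$. By Lemma \ref{lem:polar} the polar is then locally constant, so the lift of $\Sigma$ covers a leaf. As the leaves are orientable, this covering is a diffeomorphism.
\end{proof}

\section{The dual variational problem}\label{sec:dual}

We first recall some forms on $\cU$; see \cite{BGG}. Complete $N$ locally to a positive orthonormal frame $(e_1,e_2,N)$, and put
$$\alpha=\langle d\pi,N\rangle,\qquad\omega^j=\langle d\pi,e_j\rangle,\qquad\beta^j=\langle\nabla N,e_j\rangle .$$
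The contact form $\alpha$ and the $2$-forms
$$\Lambda=\omega^1\wedge\omega^2,\qquad\Psi=\beta^1\wedge\omega^2+\omega^1\wedge\beta^2-2H\,\omega^1\wedge\omega^2$$
are globally defined. Let $dV=\alpha\wedge\Lambda$ be the pull-back of the volume form of $M$. The structure equations give
\begin{equation}\label{pc}
d\alpha=\beta^1\wedge\omega^1+\beta^2\wedge\omega^2,\qquad\Pi:=d\Lambda-2H\,dV=\alpha\wedge\Psi .
\end{equation}
So $\Pi$ is closed. Both $d\alpha$ and $\Psi$ are non-degenerate on $\ker\alpha$. On the lift of a surface of mean curvature $H_\Sigma$, we have
\begin{equation}\label{lift}
\alpha=0,\qquad\Lambda=dA,\qquad\Psi=2(H_\Sigma-H)\,dA .
\end{equation}

We next specify the functionals in Theorem \ref{th:dual}. Suppose that a three-manifold $M^*$ carries a volume form $dv$, a $3$-form $\Omega$, and a smooth field of positively curved ovaloids $\mathcal W_q\subset T_qM^*$ that enclose the origin. Given a cooriented surface $\Sigma'$, let $W$ be the point of $\mathcal W_q$ whose outward cooriented tangent plane is parallel to that of $\Sigma'$ at $q$. Then
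\begin{equation}\label{func}
\mathcal E^*(\Sigma')=\int_{\Sigma'}\iota_W dv+\int_{\mathcal R}\Omega ,
\end{equation}
where $\mathcal R$ is the chain swept out from a reference position of the surface. The first term is the elliptic anisotropic area with Wulff shapes $\mathcal W_q$.

\begin{proof}[Proof of Theorem \ref{th:dual}]
The leaves are compact and simply connected. By Reeb stability, they are the fibers of a sphere bundle $c:\cU\to M^*$. The base is orientable, because $\cU$ and the leaves are oriented. Fix a volume form $dv$ on $M^*$. In this proof, \emph{vertical} means tangent to the fibers of $c$. We proceed in four steps.

\smallskip
\emph{Step 1: $\cU$ is the bundle of cooriented planes of $M^*$.} Since $\alpha$ vanishes on vertical vectors, $\alpha_u=c^*\zeta(u)$ for a non-zero covector $\zeta(u)$ at $c(u)$. For $Y$ vertical we have
$$d\alpha(Y,X)=\langle d\zeta(Y),dc(X)\rangle .$$
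As $d\alpha$ is non-degenerate on $\ker\alpha$, the covector $d\zeta(Y)$ is not proportional to $\zeta$ unless $Y=0$. So $u\mapsto\R_+\zeta(u)$ is a local diffeomorphism from $c^{-1}(q)$ to the sphere of rays in $T^*_qM^*$, and hence a diffeomorphism.

\smallskip
\emph{Step 2: the Wulff shapes.} By \eqref{lift}, $\alpha$ and $\Psi$ vanish on the fibers. So, for $Y$ vertical, the form $\iota_Y\Pi=-\alpha\wedge\iota_Y\Psi$ vanishes on all vertical vectors. We can thus write
\begin{equation}\label{theta}
-\alpha\wedge\iota_Y\Psi=\iota_Y\Pi=c^*(\iota_{\vartheta(Y)}dv),
\end{equation}
where $\vartheta$ is a $1$-form on $c^{-1}(q)$ with values in $T_qM^*$. In a local trivialization, the component of the equation $d\Pi=0$ with two vertical differentials says that $\vartheta$ is closed. As the fiber is a sphere, $\vartheta=dW$ for some map $W:c^{-1}(q)\to T_qM^*$.

By \eqref{theta} and the non-degeneracy of $\Psi$ on $\ker\alpha$, the map $W$ is an immersion. Wedging \eqref{theta} with $\alpha$ gives $\langle\zeta,dW\rangle=0$. So $\R_+\zeta$ is a Gauss map of $W$, and it is a diffeomorphism by Step 1. By Hadamard's theorem, $W$ parametrizes a positively curved ovaloid $\mathcal W_q$.

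We fix the constant of integration by placing the centroid of the enclosed body at the origin. Then $W$ is smooth on $\cU$. Replacing $dv$ by $-dv$ changes the sign of $W$, so we may assume that $\zeta$ is the outer conormal.

\smallskip
\emph{Step 3: the first variation.} Define a $2$-form on $\cU$ by $\Lambda^*_u=c^*(\iota_{W(u)}dv)$. For $Y$ vertical, $\iota_Y\Lambda^*=0$, and therefore
$$\iota_Yd\Lambda^*=c^*(\iota_{dW(Y)}dv)=\iota_Y\Pi .$$
Thus $\Pi-d\Lambda^*$ is closed and vanishes on vertical vectors. It is then the pull-back $c^*\Omega$ of a $3$-form on $M^*$. This defines the functional \eqref{func}.

By Step 1, a compactly supported variation of a cooriented surface in $M^*$ lifts to a variation of surfaces in $\cU$ on which $\alpha=0$. If $X$ is its velocity, then
$$\delta\mathcal E^*=\int\iota_X(d\Lambda^*+c^*\Omega)=\int\iota_X(\alpha\wedge\Psi)=\int\alpha(X)\,\Psi .$$
The function $\alpha(X)$ is arbitrary. So a surface of $M^*$ is stationary exactly when $\Psi$ vanishes on its lift.

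If $\Sigma^*$ is immersed and cooriented by $\zeta$, its lift is the lift of $\Sigma$. So (1) follows from \eqref{lift}. The fibers of $\pi$ foliate $\cU$, contain no non-zero vertical vectors, and annihilate $\alpha$ and $\Psi$. This proves (3).

\smallskip
\emph{Step 4: the singular points.} On an $H$-surface, $\sigma$ is traceless. By Lemma \ref{lem:polar}, the polar is an immersion wherever $\sigma\ne0$. We show, as in \cite{GM}, that the zeros are isolated unless $\sigma\equiv0$.

In the coordinates of Section \ref{sec:proof}, the functions $0$ and $v(\cdot,0)$ solve the same quasilinear elliptic equation. So $v(\cdot,0)$ solves a linear elliptic equation. By Bers' theorem \cite{Be} and unique continuation, there are two possibilities. Either it vanishes near $0$, and then so does $\sigma$. Or its first non-zero Taylor term $P$, of degree $n\ge2$, is harmonic in suitable linear coordinates. In that case \eqref{impl} gives $a(x)=O(|x|^{n-1})$, so
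$$s=-D^2P+O(|x|^{n-1}),$$
and $\sigma\neq0$ in a punctured neighborhood. Connectedness now gives (2).
\end{proof}

\section{Parallel surfaces in $\E^3(\kappa,\tau)$}\label{sec:bonnet}

Let $M=\E^3(\kappa,\tau)$, which fibers over a surface of constant curvature $\kappa$; see \cite{Da}. We also write $\xi$ for the natural lift of the Killing field to $\cU$, and we let $Z$ be the geodesic vector field. The flows of $\xi$ and $Z$ commute, and both preserve $\alpha$ and $\nu$.

Let $G$ be the time-one map of $-r(\nu)Z$, let $T$ be that of $\ell(\nu)\xi$, and let $R(x,N)=(x,-N)$. Define
$$\cB=R\circ T\circ G:\cU\to\cU .$$
Then $\pi\circ\cB$ is the map \eqref{par}. Since $r$ is even and $\ell$ is odd, $RGR=G^{-1}$ and $RTR=T^{-1}$. So $\cB$ is an analytic involution.

\begin{lemma}\label{lem:inv}
We have $\cB^*\nu=-\nu$, $\cB^*\alpha=-\alpha$ and $\cB^*\Pi=\Pi$.
\end{lemma}

\begin{proof}
The first identity is clear. The second follows from $G^*\alpha=\alpha-dr$, $T^*\alpha=\alpha+\nu\,d\ell$ and $\nu\ell'=r'$.

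For the third, we work on the dense set $\{|\nu|<1\}$. Write $N=\rho E_1+\nu\xi$, with $\rho=\sqrt{1-\nu^2}$ and $E_1$ horizontal, and put $E_2=\xi\times E_1$. Let $\theta^1,\theta^2,\theta^3$ be the components of $d\pi$ in the frame $(E_1,E_2,\xi)$. Let $\varpi$ be the connection form of the projection of $(E_1,E_2)$ to the base, and put $\Theta=\theta^1\wedge\theta^2$. Then
$$d\theta^1=\varpi\wedge\theta^2,\qquad d\theta^2=-\varpi\wedge\theta^1,\qquad d\theta^3=-2\tau\Theta,\qquad d\varpi=-\kappa\Theta .$$

We have $\iota_\xi\Lambda=-\rho\theta^2$ and $\iota_\xi dV=\Theta$. As the flow of $\xi$ preserves $\Lambda$, \eqref{pc} gives
\begin{equation}\label{Xi}
\Xi:=\iota_\xi\Pi=d(\rho\theta^2)-2H\Theta,\qquad\alpha\wedge\Xi=\nu\,\Pi .
\end{equation}
So it suffices to prove that $\cB^*\Xi=\Xi$.

Put $\eta=\rho\varpi-2\tau\nu\theta^1$. From $\alpha=\rho\theta^1+\nu\theta^3$ we get
$$d\alpha=d\rho\wedge\theta^1+d\nu\wedge\theta^3+\eta\wedge\theta^2 .$$
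The field $Z$ is the Reeb field of $\alpha$. Its components in the coframe $(\theta^1,\theta^2,\theta^3,\varpi,d\nu)$ are therefore $(\rho,0,\nu,2\tau\nu,0)$. Hence $\theta^2(Z)=\eta(Z)=0$, and Cartan's formula gives
\begin{equation}\label{lie}
\mathcal L_Z\theta^2=\eta,\qquad\mathcal L_Z\eta=-4k\,\theta^2+\frac{2\tau}{\rho}\,d\nu,\qquad\iota_Z\Theta=\rho\theta^2 .
\end{equation}

Write $\equiv$ for equality modulo forms $h(\nu)\,d\nu$, which are closed. Let $G_t$ be the flow of $-r(\nu)Z$. By \eqref{lie},
$$G_t^*\theta^2\equiv\cos(2\sqrt k\,rt)\,\theta^2-\frac{\sin(2\sqrt k\,rt)}{2\sqrt k}\,\eta,\qquad\frac{d}{dt}G_t^*\Theta=-d\big(r\rho\,G_t^*\theta^2\big).$$
The coefficients are entire functions of $k$, so these formulas also make sense for $k\le0$.

Let $m=H^2+k>0$. By \eqref{krl}, $\sqrt k\cot(\sqrt k\,r)=H$, and so
$$\cos(2\sqrt k\,r)=\frac{H^2-k}{m},\qquad\frac{\sin(2\sqrt k\,r)}{2\sqrt k}=\frac Hm,\qquad\frac{1-\cos(2\sqrt k\,r)}{4k}=\frac1{2m}.$$
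The map $T$ preserves $\rho\theta^2$ and $\Theta$. The map $R$ changes the sign of $\rho\theta^2$ and preserves $\Theta$. Therefore
\begin{equation}\label{pull}
\cB^*(\rho\theta^2)\equiv\frac\rho m\big((k-H^2)\theta^2+H\eta\big),\qquad\cB^*\Theta=\Theta+d\Big(\frac{\rho}{2m}\big(\eta-2H\theta^2\big)\Big).
\end{equation}
When we substitute this in \eqref{Xi}, the terms in $\eta$ cancel:
\[
\cB^*\Xi=d\Big(\frac{k-H^2+2H^2}{m}\,\rho\theta^2\Big)-2H\Theta=\Xi .\qedhere
\]
\end{proof}

By \eqref{pc} and Lemma \ref{lem:inv}, the restrictions of $d\alpha$ and $\Psi$ to $\ker\alpha$ both change sign under $\cB$. In particular, $\cB$ preserves the class of surfaces in $\cU$ on which $\alpha=\Psi=0$.

\begin{lemma}\label{lem:spheres}
For each $q\in M$, the sphere $\cB(\pi^{-1}(q))$ is the lift of the rotational $H$-sphere centered at $q$. Thus these spheres form an analytic transitive family, with $M^*=M$ and $c=\pi\circ\cB$.
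\end{lemma}

\begin{proof}
On $\pi^{-1}(q)$ we have $\theta^j=0$, $\eta=\rho\varpi$ and $d\varpi=0$. There, \eqref{pull} gives
$$\cB^*\Theta=d\Big(\frac{\rho^2}{2m}\Big)\wedge\varpi=-\nu\,\frac{H^2+\tau^2}{m^2}\,d\nu\wedge\varpi .$$
On $\ker\alpha$ we have $\Theta=\iota_\xi(\alpha\wedge\Lambda)=\nu\Lambda$. Hence, on $\pi^{-1}(q)$,
$$\cB^*\Lambda=\frac{H^2+\tau^2}{m^2}\,d\nu\wedge\varpi .$$
Up to sign, $d\nu\wedge\varpi$ is the area form of the unit sphere $\pi^{-1}(q)$. By continuity, $\cB^*\Lambda$ vanishes nowhere on this sphere. So $\pi\circ\cB$ immerses it in $M$, and the image is an $H$-surface by \eqref{lift}.

The map $\cB$ commutes with every isometry that preserves $\xi$ up to sign. So this $H$-sphere is invariant under the rotations about the vertical geodesic through $q$, and under the half-turns about the horizontal geodesics through $q$. It is thus the rotational $H$-sphere centered at $q$.
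\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bonnet}]
By Lemma \ref{lem:spheres}, $x^*$ is the polar of $\Sigma$ with respect to the rotational $H$-spheres. If it is constant, then $\Sigma$ is a piece of one of them. Otherwise, by Theorem \ref{th:dual}(2), it is an immersion outside a discrete set. There its lift is $\cB(x,N)$, on which $\alpha=\Psi=0$. By \eqref{lift}, $x^*$ has constant mean curvature $H$. Its angle function is $-\nu$, and $x^{**}=x$ because $\cB$ is an involution.

It remains to prove conformality. Define an endomorphism $\cJ$ of $\ker\alpha$ by
$$\Psi(X,Y)=d\alpha(\cJ X,Y).$$
It commutes with $d\cB$, since both forms change sign under $\cB$. Taking $Y$ tangent to a fiber of $\pi$, we find $\omega^1\circ\cJ=\omega^2$ and $\omega^2\circ\cJ=-\omega^1$. So $\cJ$ projects under $d\pi$ to a rotation by a right angle.

The tangent planes to the lift of an $H$-surface are Lagrangian for both $d\alpha$ and $\Psi$, and hence $\cJ$-invariant. Thus $\cJ$ induces on this lift the conformal structure of the surface. The same is true for $x^*$, so $x$ and $x^*$ induce the same conformal structure on $\Sigma$.
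\end{proof}

\end{document}
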